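\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Area preserving Combescure transformations:\\
a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pirahmad, Pottmann, and Skopenkov showed that the $m\times n$ nets which can be
deformed with fixed edge directions and fixed face areas form two explicit
classes. We give a short self-contained proof of their theorem in its full
generality. The main point is that the lengths of the four edges at a vertex are
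linearly dependent functions of time. This replaces the resultants, the
irreducibility arguments, and the computer-checked case analysis of the original
proof.
\end{abstract}

\section{Introduction}

The problem considered here comes from the theory of flexible meshes with planar
quadrilateral faces. In Euclidean space, already the flexible meshes with
$3\times3$ faces form a long list, found by Izmestiev~\cite{Izm}. In isotropic
space, with the notion of isometry due to M\"uller and Pottmann~\cite{MP}, a
duality turns flexibility into an affine question: which meshes can change their
shape while every edge keeps its direction and every face keeps its area? Such
meshes are called \emph{deformable nets}.

Pirahmad, Pottmann, and Skopenkov~\cite{PPS} answered this question for nets of
every size with convex faces. Their theorem underlies the classification of
flexible nets in isotropic geometry~\cite{PPS2}, and those nets serve as initial
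data in the numerical design of Euclidean mechanisms~\cite{Yorov}. We prove the
theorem using linear algebra, polynomials in one variable, and the basic
properties of analytic functions.

\subsection{Pointers to the literature}

The closest work, and the only earlier proof known to us, is~\cite{PPS}; we
refer to its arXiv version. There a $2\times2$ net is encoded by four quadratic
equations in four unknowns. In the hard case, two unknowns are eliminated, which
gives two plane curves of degree three or four. The curves are shown to be
irreducible, and their equations to be of minimal degree, with the help of
B\'ezout's theorem. A comparison of coefficients then gives nine polynomial
conditions, which are solved case by case using identities checked in Maple.
Separate inductions extend the two directions of the result to $m\times n$ nets.

Several of our ingredients are known. The definitions, the quadratic
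equations~\eqref{eq-vertex}, and the idea that the difference of two consecutive
equations detects equal opposite ratios are from~\cite[\S2]{PPS}. So is the
motion $f\cosh t+f^*\sinh t$ of a face $f$ with a dual $f^*$, together with its
relation to opposite ratios. It is used in~\cite[\S2.2.2]{PPS} to deform the nets
of one of the two classes; we apply it to all nets, with a separate parameter for
each face. The coordinates of $f^*$ are those of Bobenko and
Suris~\cite[Lemma~2.20]{BS}, and the area computation is an instance of the mixed
area theory of Bobenko, Pottmann, and Wallner~\cite{BPW}. Transporting a local
parameter along a chain, as in Lemma~\ref{l-system}, is a standard device; for
Euclidean nets see Izmestiev et al.~\cite[\S2.2]{INRS}. Finally,
Lemma~\ref{l-dependent} was suggested by the classical fact that an irreducible
non-planar space curve lying on three independent quadrics is a twisted cubic;
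cf.\ Castelnuovo's lemma~\cite[Ch.~4, \S3]{GH}. No result of these works is
assumed below.

\subsection{Contributions and overview}

Our contribution is the proof; Theorems~\ref{th-2x2} and~\ref{th-mxn} themselves
are due to~\cite{PPS}. The new idea is to regard the edge lengths as functions of
time and to study their linear span.

Section~\ref{sec-2x2} treats $2\times2$ nets. If two adjacent faces have
different opposite ratios with respect to their common edge, then their edge
lengths are, up to a common factor, polynomials of degree at most two in a
suitable variable (Lemma~\ref{l-two-faces}). We deduce that the four lengths at a
vertex are always linearly dependent (Lemma~\ref{l-dependent}), and then identify
the dependence (Lemma~\ref{l-opposite}). In Section~\ref{sec-mxn}, we obtain the
theorem for $m\times n$ nets by following a single line of edges through the net.

\section{Deformable $2\times2$ nets}\label{sec-2x2}

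Section~\ref{ssec-statement} contains the definitions and the statement. In
Section~\ref{ssec-properties} we describe how the faces move, for nets of any
size. Section~\ref{ssec-proof} deals with four faces around a vertex.

\subsection{Statement of the classification}\label{ssec-statement}

Let $m,n\ge1$. Points $P_{ij}\in\mathbb{R}^d$, where $0\le i\le m$ and
$0\le j\le n$, form an \emph{$m\times n$ net} if
\[
f_{ij}:=P_{ij}P_{i+1,j}P_{i+1,j+1}P_{i,j+1}\qquad(0\le i<m,\ 0\le j<n)
\]
are convex quadrilaterals. These are the \emph{faces}. We call the edges
$P_{ij}P_{i+1,j}$ \emph{horizontal} and the edges $P_{ij}P_{i,j+1}$
\emph{vertical}. Vertices, edges, and faces are identified by their indices, so
they are allowed to overlap in space. Two nets are \emph{parallel}, or related by
a \emph{Combescure transformation}, if edges with equal indices are parallel.
They are \emph{congruent} if some isometry of $\mathbb{R}^d$ matches the vertices
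with equal indices.

\begin{definition}
A net is \emph{deformable} if it belongs to a continuous family of pairwise
non-congruent parallel nets in which the area of each face is constant.
\end{definition}

Let $ABCD$ be a face and $O$ the intersection of its diagonals. Its
\emph{opposite ratio} with respect to $AB$ is
$\mathrm{Area}(AOB)/\mathrm{Area}(COD)$. The common edge of two faces is
\emph{balanced} if their opposite ratios with respect to it agree, and
\emph{unbalanced} otherwise. Adjacent faces $ABCD$ and $ABC'D'$ are \emph{affine
symmetric} if some affine map fixes $A,B$ and sends $C,D$ to $C',D'$,
respectively. Such a map preserves ratios of areas, hence opposite ratios.

\begin{theorem}[\cite{PPS}]\label{th-2x2}
A $2\times2$ net is deformable exactly when it has at least one of the following
properties:
\begin{enumerate}
\item[\textup{(i)}] its faces form two disjoint pairs of adjacent affine
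symmetric faces;
\item[\textup{(ii)}] all four interior edges are balanced.
\end{enumerate}
\end{theorem}

\subsection{Geometric properties}\label{ssec-properties}

Passing to a parallel net multiplies the vector of each edge $e$ by a number
$x_e$, the \emph{stretch factor} of $e$. For a face $f$ with opposite ratio $r$
with respect to its edge $e$, put
\[
k(f,e):=\begin{cases}
\phantom{-}1/\sqrt r,&\text{if $e$ is horizontal},\\
-1/\sqrt r,&\text{if $e$ is vertical}.
\end{cases}
\]

\begin{lemma}\label{l-face}
\textup{(a)} Four numbers $x_e$ close to $1$ are the stretch factors of a
quadrilateral parallel to a face $f$ and of the same area if and only if, for
some $t$ close to $0$,
\begin{equation}\label{eq-stretch}
x_e=\cosh t+k(f,e)\sinh t\qquad\text{for all edges $e$ of $f$.}
\end{equation}
The number $t$ is a continuous function of the $x_e$.

\textup{(b)} Adjacent faces $f=ABCD$ and $g=ABC'D'$ are affine symmetric if and
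only if $AB$ is balanced and $k(f,AD)=k(g,AD')$.
\end{lemma}

\begin{proof}
Write $f=ABCD$, take the intersection $O$ of the diagonals as the origin, and put
$\alpha=\sqrt{OA/OC}$, $\beta=\sqrt{OB/OD}$. Then, for some independent vectors
$p,q$,
\begin{equation}\label{eq-normal}
A=\alpha p,\qquad B=\beta q,\qquad C=-p/\alpha,\qquad D=-q/\beta .
\end{equation}
The opposite ratios with respect to $AB$, $BC$, $CD$, $DA$ are the squares of
$\alpha\beta$, $\beta/\alpha$, $1/(\alpha\beta)$, $\alpha/\beta$.

(a) Label the vertices so that $AB$ is horizontal. Let $f^*$ have the vertices
\[
A^*=-q/\alpha,\qquad B^*=-p/\beta,\qquad C^*=\alpha q,\qquad D^*=\beta p .
\]
Its edge vectors are those of $f$ multiplied by $1/(\alpha\beta)$,
$-\alpha/\beta$, $\alpha\beta$, $-\beta/\alpha$, that is, by the numbers
$k(f,e)$.

The stretched edges of $f$ close up if and only if the $x_e$ satisfy two
independent homogeneous linear equations. We have two independent solutions,
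$x_e=1$ and $x_e=k(f,e)$. So the general solution is $x_e=u+v\,k(f,e)$, and it
describes the quadrilateral $uf+vf^*$ up to translation. The diagonal vectors of
this quadrilateral are
\[
(\alpha+1/\alpha)(up-vq)\qquad\text{and}\qquad(\beta+1/\beta)(uq-vp),
\]
so its area is $(u^2-v^2)\,\mathrm{Area}(f)$ for $(u,v)$ near $(1,0)$. The area
is preserved exactly when $(u,v)=(\cosh t,\sinh t)$, where
$t=\operatorname{arsinh}v$.

(b) The conditions are necessary because opposite ratios are preserved.
Conversely, they say that $\alpha\beta$ and $\alpha/\beta$, hence $\alpha$ and
$\beta$, are the same for both faces. By~\eqref{eq-normal}, an affine map taking
the frame $(O;p,q)$ of $f$ to that of $g$ takes $A,B,C,D$ to $A,B,C',D'$.
\end{proof}

Thus each face $f$ moves with its own parameter $t_f$. Faces $f$ and $g$ fit
together along their common edge $e$ if and only if
\begin{equation}\label{eq-system}
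\cosh t_f+k(f,e)\sinh t_f=\cosh t_g+k(g,e)\sinh t_g .
\end{equation}
By the inverse function theorem, near $t_f=t_g=0$ this equation is equivalent to
\begin{equation}\label{eq-transition}
t_g=h(t_f),\qquad\text{where $h$ is analytic,}\quad h(0)=0,\quad
h'(0)=\frac{k(f,e)}{k(g,e)}\ne0 .
\end{equation}
If $e$ is balanced, it simply says that $t_g=t_f$.

\begin{lemma}\label{l-system}
A net is deformable if and only if equations~\eqref{eq-system}, taken for all
interior edges, have a solution in functions $t_f(\tau)$ that are analytic near
$\tau=0$ and satisfy $t_f(0)=0$, $t_f'(0)\ne0$.
\end{lemma}

\begin{proof}
Given a solution, formula~\eqref{eq-stretch} with $t=t_f(\tau)$ assigns a
well-defined factor $x_e(\tau)$ to each edge. The stretched edge vectors close up
around each face, hence around each closed path in the grid. With $P_{00}$ fixed,
they therefore define the vertices of a parallel net. For small $\tau$, its faces
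are convex and have the original areas. Since $x_e'(0)\ne0$, these nets are
pairwise non-congruent.

Conversely, take a deformable net. For nearby members of its family,
Lemma~\ref{l-face}(a) gives continuously varying numbers $t_f$
satisfying~\eqref{eq-system}. Put $\tau:=t_{f_{00}}$. Join $f_{00}$ to each face
$f$ by a chain of adjacent faces and compose the maps~\eqref{eq-transition}. We
get $t_f=h_f(\tau)$, where $h_f$ is analytic, $h_f(0)=0$, and $h_f'(0)\ne0$. A
nearby member with $\tau=0$ is a translate of the initial net. Hence $\tau$ is
not constant, and takes all values in a segment with endpoint $0$. The analytic
functions $h_f$ satisfy~\eqref{eq-system} on this segment, hence in a
neighborhood of $0$.
\end{proof}

This already shows that both classes consist of deformable nets.

\begin{example}\label{ex-sufficient}
An $m\times n$ net is deformable in each of the following cases:
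\begin{enumerate}
\item[\textup{(i)}] any two faces sharing a horizontal edge are affine symmetric,
or any two faces sharing a vertical edge are;
\item[\textup{(ii)}] all interior edges are balanced.
\end{enumerate}
\end{example}

\begin{proof}
We apply Lemma~\ref{l-system}. In case~(ii), take $t_f=\tau$ for all $f$.

In case~(i), assume the first alternative; the second one follows by
interchanging the indices. Give all faces $f_{ij}$ with the same $i$ a common
parameter $t_i$. The interior horizontal edges are balanced,
so~\eqref{eq-system} holds for them. By the symmetries, the opposite ratios of
$f_{ij}$ with respect to $P_{ij}P_{i,j+1}$ and $P_{i+1,j}P_{i+1,j+1}$ do not
depend on $j$. Hence equation~\eqref{eq-system} for the faces $f_{i-1,j}$ and
$f_{ij}$ is the same for all $j$. Put $t_0=\tau$ and find $t_1,\dots,t_{m-1}$
successively from~\eqref{eq-transition}.
\end{proof}

For the rest of Section~\ref{sec-2x2}, fix a deformable net and a solution as in
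Lemma~\ref{l-system}. The stretch factors $x_e$ are now analytic functions of
$\tau$ near $0$, with $x_e(0)=1$. Angle brackets denote the real linear span of
functions. To each face $f$ we attach the two-dimensional space
\[
W_f:=\langle\cosh t_f,\ \sinh t_f\rangle=\langle\exp t_f,\ \exp(-t_f)\rangle .
\]

\begin{lemma}\label{l-form}
The stretch factors $x,y$ of two adjacent edges of a face $f$ span $W_f$. They
satisfy $Q(x,y)=1$ for a nondegenerate quadratic form $Q$ with a nonzero mixed
term.
\end{lemma}

\begin{proof}
We have $x=\cosh t_f+k\sinh t_f$ and $y=\cosh t_f+l\sinh t_f$ with $kl<0$. Hence
\[
\cosh t_f=\frac{ky-lx}{k-l},\qquad \sinh t_f=\frac{x-y}{k-l}.
\]
Let $Q$ be the difference of the squares of these two independent linear forms.
Its coefficient at $xy$ is $2(1-kl)/(k-l)^2>0$.
\end{proof}

\begin{lemma}\label{l-two-faces}
If faces $f$ and $g$ share an unbalanced edge $e$, then
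\[
W_f+W_g=\langle\rho,\ \rho s,\ \rho s^2\rangle
\]
for some analytic functions $\rho,s$ with $\rho(0)\ne0$ and $s'(0)\ne0$. In
particular, this space has dimension~$3$.
\end{lemma}

\begin{proof}
The numbers $a=k(f,e)$ and $b=k(g,e)$ are distinct and have the same sign. Put
$z=\exp t_f$, $w=\exp t_g$, and $s=w/z$. Then $s'(0)=(a/b-1)\,t_f'(0)\ne0$
by~\eqref{eq-transition}. Equation~\eqref{eq-system} reads
$(1+a)z+(1-a)/z=(1+b)w+(1-b)/w$. Hence for
\[
\rho:=(1+b)z-\frac{1-a}{w}\qquad\text{we have}\qquad
\rho s=(1+b)w-\frac{1-a}{z}=(1+a)z-\frac{1-b}{w}.
\]
Here $\rho(0)=a+b\ne0$. We have expressed $\rho$ and $\rho s$ through $z$ and
$1/w$ with determinant $b^2-a^2\ne0$, so
$\langle z,1/w\rangle=\langle\rho,\rho s\rangle$. Multiplying by $s$ gives
$\langle w,1/z\rangle=\langle\rho s,\rho s^2\rangle$. The sum of these two spaces
is $W_f+W_g$.
\end{proof}

\begin{corollary}\label{cor-symmetric}
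Adjacent faces $f=ABCD$ and $g=ABC'D'$ are affine symmetric if and only if
$x_{AD}=x_{AD'}$.
\end{corollary}

\begin{proof}
Either condition implies that $AB$ is balanced. For the first, this is
Lemma~\ref{l-face}(b). The second gives $W_f=W_g$ by Lemma~\ref{l-form}, which is
impossible for an unbalanced edge by Lemma~\ref{l-two-faces}. So assume that $AB$
is balanced. Then $t_f=t_g$ and
\[
x_{AD}-x_{AD'}=\bigl(k(f,AD)-k(g,AD')\bigr)\sinh t_f ,
\]
and Lemma~\ref{l-face}(b) gives the equivalence.
\end{proof}

\subsection{Proof of the classification}\label{ssec-proof}

Let $e_1,\dots,e_4$ be the edges at an interior vertex in cyclic order, with
indices modulo $4$, and let $x_1,\dots,x_4$ be their stretch factors. Let $f_i$
be the face containing $e_i$ and $e_{i+1}$; see Figure~\ref{fig-vertex}. By
Lemma~\ref{l-form}, we have $W_{f_1}+W_{f_2}=\langle x_1,x_2,x_3\rangle$ and
\begin{equation}\label{eq-vertex}
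Q_1(x_1,x_2)=Q_2(x_2,x_3)=Q_3(x_3,x_4)=Q_4(x_4,x_1)=1,
\end{equation}
where each $Q_i$ is a nondegenerate quadratic form in indeterminates
$\xi_i,\xi_{i+1}$ with a nonzero mixed term.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\draw (-1.9,-1.3)--(0.2,-1.2)--(1.8,-1.4)--(2.1,0.2)--(1.7,1.4)
      --(0.2,1.2)--(-1.5,1.5)--(-2,0.1)--cycle;
\draw (-2,0.1)--(0,0)--(2.1,0.2);
\draw[very thick] (0.2,-1.2)--(0,0)--(0.2,1.2);
\fill (0,0) circle (2pt);
\node at (1.2,-0.08) {$e_1$};  \node at (-0.17,0.65) {$e_2$};
\node at (-1.2,-0.15) {$e_3$}; \node at (-0.17,-0.65) {$e_4$};
\node at (1.1,0.75) {$f_1$};   \node at (-1.05,0.8) {$f_2$};
\node at (-1.1,-0.8) {$f_3$};  \node at (1.1,-0.8) {$f_4$};
\end{tikzpicture}
\caption{Notation at an interior vertex. If $e_2$ is unbalanced, then the two
bold edges have the same stretch factor. See Lemma~\ref{l-opposite}.}
\label{fig-vertex}
\end{figure}

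\begin{lemma}\label{l-dependent}
The functions $x_1,x_2,x_3,x_4$ are linearly dependent.
\end{lemma}

\begin{proof}
Suppose that they are independent. If each $Q_i$ consisted of its mixed term
alone, then $x_1x_2$ and $x_2x_3$ would be constant, and $x_1,x_3$ would be
proportional. So, after rotating or reversing the numbering, we may assume that
$\xi_4^2$ occurs in $Q_3$.

The edge $e_2$ is unbalanced, since otherwise $W_{f_1}=W_{f_2}$ would contain
three independent functions. Take $\rho$ and $s$ from Lemma~\ref{l-two-faces},
and regard $X_i:=x_i/\rho$ as functions of $s$. Then $X_1,X_2,X_3$ are
polynomials of degree at most $2$. We show that so is $X_4$. This will be a
contradiction, because any four such polynomials are dependent.

After division by $\rho^2$, the equalities $Q_3=Q_1$ and $Q_4=Q_1$
in~\eqref{eq-vertex} take the form
\begin{equation}\label{eq-two}
a_3X_4^2+b_3X_3X_4=R_3,\qquad a_4X_4^2+b_4X_1X_4=R_4 .
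\end{equation}
Here $R_3,R_4$ are polynomials in $s$ of degree at most $4$, and $a_i,b_i$ are
constants with $a_3\ne0$ and $b_4\ne0$. Eliminating $X_4^2$, we get
\[
(a_3b_4X_1-a_4b_3X_3)\,X_4=a_3R_4-a_4R_3 .
\]
The polynomial in parentheses is nonzero because $X_1$ and $X_3$ are independent.
Thus $X_4$ is a rational function of $s$, and~\eqref{eq-two} are identities of
rational functions. At a complex pole of $X_4$, the term $a_3X_4^2$ would have a
pole of higher order than the other two terms of the first identity. So $X_4$ is
a polynomial. If its degree exceeded $2$, the same term would have higher degree
than the other two. Hence $\deg X_4\le2$.
\end{proof}

\begin{lemma}\label{l-opposite}
If $e_2$ is unbalanced, then $x_4=x_2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-two-faces}, the functions $x_1,x_2,x_3$ form a basis of
$\langle\rho,\rho s,\rho s^2\rangle$. By Lemma~\ref{l-dependent}, we then have
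$x_4=L(x_1,x_2,x_3)$ for a linear form $L$ in $\xi_1,\xi_2,\xi_3$.

The six products $x_ix_j$, where $1\le i\le j\le3$, span the five-dimensional
space $\langle\rho^2,\rho^2s,\dots,\rho^2s^4\rangle$. Hence the quadratic forms
in $\xi_1,\xi_2,\xi_3$ that vanish on $(x_1,x_2,x_3)$ form a one-dimensional
space. By~\eqref{eq-vertex}, it contains the nonzero form $Q_2-Q_1$ and also
$Q_3(\xi_3,L)-Q_1$. So for some number $\mu$ we have the polynomial identity
\[
Q_3(\xi_3,L)=(1-\mu)\,Q_1(\xi_1,\xi_2)+\mu\,Q_2(\xi_2,\xi_3).
\]
By the chain rule, all partial derivatives of the left side lie in
$\langle\xi_3,L\rangle$. It follows that $\xi_2\in\langle\xi_3,L\rangle$. Indeed,
if $\mu\ne0$, the derivative of the right side with respect to $\xi_3$ is a
combination of $\xi_2$ and $\xi_3$ in which $\xi_2$ occurs. If $\mu=0$, the
derivatives of the right side span $\langle\xi_1,\xi_2\rangle$, since $Q_1$ is
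nondegenerate.

As $\xi_2$ is not a multiple of $\xi_3$, we conclude that
$L\in\langle\xi_2,\xi_3\rangle$. The same argument with $e_1$ and $e_3$
interchanged gives $L\in\langle\xi_1,\xi_2\rangle$. Thus $x_4$ is a constant
multiple of $x_2$, and both equal $1$ at $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-2x2}]
Each of the two properties is sufficient by Example~\ref{ex-sufficient}. If the
net is deformable and (ii) fails, number the edges so that $e_2$ is unbalanced.
Then $x_4=x_2$ by Lemma~\ref{l-opposite}. By Corollary~\ref{cor-symmetric}, the
pairs $f_4,f_1$ and $f_2,f_3$ are affine symmetric, which is~(i).
\end{proof}

\section{Deformable $m\times n$ nets}\label{sec-mxn}

We state the general theorem in Section~\ref{ssec-statement-mxn} and prove it in
Section~\ref{ssec-proof-mxn}. No further lemmas are needed.

\subsection{Statement of the classification}\label{ssec-statement-mxn}

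A \emph{$1\times2$ sub-net} consists of two faces $f_{i,j-1},f_{ij}$ sharing a
horizontal edge, and a \emph{$2\times1$ sub-net} of two faces $f_{i-1,j},f_{ij}$
sharing a vertical edge.

\begin{theorem}[\cite{PPS}]\label{th-mxn}
An $m\times n$ net in $\mathbb{R}^d$ is deformable exactly when it has at least
one of the following properties:
\begin{enumerate}
\item[\textup{(i)}] all $1\times2$ sub-nets consist of affine symmetric faces, or
all $2\times1$ sub-nets do;
\item[\textup{(ii)}] all interior edges are balanced, that is, the opposite
ratios of any two adjacent faces with respect to their common edge agree.
\end{enumerate}
\end{theorem}

The cases $m=1$ and $n=1$ are included; there (i) holds vacuously.

\subsection{Proof of the classification}\label{ssec-proof-mxn}

\begin{proof}[Proof of Theorem~\ref{th-mxn}]
Sufficiency is Example~\ref{ex-sufficient}. Suppose that the net is deformable
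and has an unbalanced edge. Interchanging the indices if necessary, assume that
this edge is vertical. Fix a solution as in Lemma~\ref{l-system}. Write $e_{ij}$
for the edge $P_{ij}P_{i,j+1}$ and $x_{ij}$ for its stretch factor, and let
$e_{i_0,j_0}$ be unbalanced. Then $0<i_0<m$.

Let $0<j<n$. Apply Corollary~\ref{cor-symmetric} at each endpoint of the edge
$P_{ij}P_{i+1,j}$, where $0\le i<m$:
\begin{equation}\label{eq-row}
x_{i,j-1}=x_{ij}\iff
\text{$f_{i,j-1}$ and $f_{ij}$ are affine symmetric}\iff
x_{i+1,j-1}=x_{i+1,j}.
\end{equation}
Suppose that one of the edges $e_{i_0,j-1}$ and $e_{i_0,j}$ is unbalanced.
Lemma~\ref{l-opposite} at the vertex $P_{i_0,j}$ gives $x_{i_0,j-1}=x_{i_0,j}$.
Using~\eqref{eq-row} repeatedly, we find that $f_{i,j-1}$ and $f_{ij}$ are affine
symmetric for every $i$. The symmetries for $i=i_0-1$ and $i=i_0$ both take
$e_{i_0,j-1}$ to $e_{i_0,j}$ and preserve opposite ratios. So both of these edges
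are unbalanced.

Starting from $e_{i_0,j_0}$, we can therefore apply this argument at consecutive
vertices of the polyline $P_{i_0,0}\dots P_{i_0,n}$ in both directions, and so
reach every $j$ with $0<j<n$. Thus all $1\times2$ sub-nets consist of affine
symmetric faces, and (i) holds.
\end{proof}

\begin{remark}
Every edge of a deformable net can be both lengthened and shortened by a
deformation. This property is needed in~\cite[\S3.3]{PPS} to pass from
$2\times2$ nets to larger ones, and the authors note that they could derive it
only from the classification. It follows directly from Lemma~\ref{l-system}: the
family constructed there exists for both signs of $\tau$, and $x_e'(0)\ne0$.
\end{remark}

\section{Conclusion and future work}

At an interior vertex of a deformable net, the four stretch factors span a space
of dimension two or three. The dimension is two if the four edges are balanced.
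Otherwise two opposite edges are stretched equally, and this forces the whole net
into class~(i).

Convexity gave us the real normal form~\eqref{eq-normal} and the alternating
signs of the numbers $k(f,e)$. The signs were used to obtain $kl\ne1$ in
Lemma~\ref{l-form} and $a+b\ne0$ in Lemma~\ref{l-two-faces}. An extension to
non-convex faces would have to revisit these steps. We have not considered the
classification of smooth deformable nets, a problem raised in~\cite[\S4]{PPS}.

\end{document}
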